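\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A priori estimates for non-concave parabolic Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and regularity of admissible solutions to the first initial-boundary value problem for
$$-u_t+\sigma_k(D^2u)=\psi(x,t),\qquad 2\le k\le n.$$
This is the gradient flow of the $k$-Hessian energy, and it is not concave in $D^2u$. For arbitrary smooth $\psi$, the solution remains smooth as long as $\sigma_k(D^2u)$ stays away from zero. It is global if $-\psi$ is $k$-convex, and for time-independent $\psi$ this condition is necessary for global solvability with all data. The same holds for convex increasing functions of $\sigma_k$ and for the complex Hessian. On compact K\"ahler manifolds the flow converges. We also solve the flow of $k$-convex graphs by the $k$-th mean curvature with prescribed boundary.
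\end{abstract}
\maketitle

\section{Introduction}

The $k$-Hessian operator $\sigma_k(D^2u)$ is the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. It interpolates between the Laplacian and the Monge-Amp\`ere operator, and it is elliptic when these eigenvalues lie in the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We then write $D^2u\in\Gamma_k$. For the elliptic theory see \cite{CNS,Tr,CW}.

We study the problem
\begin{equation}\label{main}
\left\{\begin{aligned}
-u_t+\rho(\sigma_k(D^2u))&=\psi(x,t)&&\text{in }Q_T=\Omega\times(0,T],\\
u&=\phi&&\text{on }\partial_pQ_T,
\end{aligned}\right.
\end{equation}
where $2\le k\le n$ and $\rho$ is increasing. The global results known to us for this equation and its complex analogue fall into three groups.
\begin{itemize}
\item[$(i)$] The operator is concave, as for $\rho(s)=s^{1/k}$ or $\log s$.
\item[$(ii)$] $k=n$ and $\rho(s)=s$, in a uniformly convex domain.
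\item[$(iii)$] $k=n$, on a closed complex manifold.
\end{itemize}

Case $(i)$ was developed by Ivochkina and Ladyzhenskaya \cite{IL}, Wang \cite{W} and Chou and Wang \cite{CW}; see also \cite{GSS}, and \cite{PT,Sun} for the complex Hessian. Case $(ii)$ was settled by Zhou and Zhu \cite{ZZ} for $\psi$ concave in $x$. They observed that the Legendre transform of $u$ solves a concave equation, and they also treated the Gauss curvature flow with boundary. In case $(iii)$, Picard and Zhang \cite{PZ} allowed any increasing $\rho$, and Smith \cite{Sm} extended their theorem to Hermitian manifolds. The need for a theory beyond concave equations was stressed in \cite{PPZ}.

The most natural choice is $\rho(s)=s$. For zero boundary values and $\psi=\psi(x)$, it gives the negative $L^2$ gradient flow of
$$\int_\Omega\Big(\frac{-u\,\sigma_k(D^2u)}{k+1}+\psi u\Big)dx .$$
To our knowledge its global regularity has been open for $2\le k<n$. Admissible functions need not be convex, so the Legendre transform is unavailable. The method of \cite{PZ} uses the Aubin--Yau inequality, a property of the determinant. Related inequalities for $\sigma_k$ have been proved under a semiconvexity assumption \cite{Zh} or for $k\ge n/2$ \cite{Yan}.

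We solve the problem for every $k$. Throughout, $\rho$ is continuous on $[0,\infty)$, smooth on $(0,\infty)$, and
\begin{equation}\label{rho}
\rho(0)=0,\qquad \rho'>0,\qquad\rho''\ge0 .
\end{equation}
This includes $\rho(s)=s^p$ for all $p\ge1$. The domain $\Omega\subset\mathbb R^n$ is smooth, bounded and uniformly $(k-1)$-convex, that is, the principal curvatures of $\partial\Omega$ lie in $\Gamma_{k-1}$. The functions $\phi,\psi$ are smooth on $\overline\Omega\times[0,\infty)$, and we consider the conditions
\begin{itemize}
\item[$(\mathcal P1)$] $\phi_t+\psi>0$ on $\partial\Omega\times[0,\infty)$;
\item[$(\mathcal P2)$] $D^2\phi(\cdot,0)\in\Gamma_k$ on $\overline\Omega$, and $\phi_t+\psi=\rho(\sigma_k(D^2\phi))$ on $\partial\Omega\times\{0\}$;
\item[$(\mathcal P3)$] $-D^2\psi\in\overline\Gamma_k$ on $\overline\Omega\times[0,\infty)$.
\end{itemize}
For $k=n$, condition $(\mathcal P3)$ is the concavity assumed in \cite{ZZ}.

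\begin{defn}
We write $\tilde C^{j,\alpha}$ for the parabolic H\"older spaces, in which a time derivative counts as two space derivatives. A solution is \emph{admissible} if $u\in\tilde C^2(\overline Q_T)\cap C^\infty(\overline\Omega\times(0,T])$ and $D^2u\in\Gamma_k$ on $\overline Q_T$.
\end{defn}

\begin{thm}\label{T1}
Let $u$ be an admissible solution of \eqref{main} with $\sigma_k(D^2u)\ge m>0$. Then
$$\|u\|_{\tilde C^{2,\alpha}(\overline Q_T)}\le C,$$
where $\alpha\in(0,1)$ and $C$ depend only on $n,k,\rho,\Omega,T,\phi,\psi$ and $m$.
\end{thm}

No structure condition on $\psi$ is needed here. The estimate leads to the following description of the flow.

\begin{thm}\label{T2}
Under $(\mathcal P1)$ and $(\mathcal P2)$, problem \eqref{main} has a unique admissible solution on a maximal interval $[0,T^*)$.
\begin{itemize}
\item[(a)] If $T^*<\infty$, then $\inf_{\Omega\times[0,T^*)}\sigma_k(D^2u)=0$.
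\item[(b)] If $(\mathcal P3)$ holds, then $T^*=\infty$. If in addition $\phi$ and $\psi$ are independent of $t$, then $u(\cdot,t)$ converges exponentially in $C^\infty(\overline\Omega)$ to the admissible solution of $\rho(\sigma_k(D^2u))=\psi$, $u|_{\partial\Omega}=\phi$.
\item[(c)] If $(\mathcal P3)$ fails somewhere at $t=0$, then there are data $\phi$ satisfying $(\mathcal P1)$ and $(\mathcal P2)$ for which $T^*$ is arbitrarily small.
\end{itemize}
\end{thm}

The proof does not use convexity of solutions, and it applies equally to the complex Hessian.

\begin{thm}\label{T3}
{\rm(a)} Theorems \ref{T1} and \ref{T2} hold with $D^2$ replaced by the complex Hessian, in any smooth bounded domain $\Omega\subset\mathbb C^n$ whose Levi form lies in $\Gamma_{k-1}$.

{\rm(b)} Let $(M^n,g)$ be a closed connected K\"ahler manifold and $f\in C^\infty(M)$. For every smooth initial function with $g_{i\bar j}+u_{i\bar j}\in\Gamma_k$ (eigenvalues being taken with respect to $g$), the flow
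$$u_t=\rho\big(e^{-f}\sigma_k(g_{i\bar j}+u_{i\bar j})\big)$$
has a unique smooth admissible solution for all $t\ge0$. For some $c_\infty>0$, the functions $u-c_\infty t$ converge exponentially in $C^\infty(M)$ to a solution of $\sigma_k(g_{i\bar j}+u_{i\bar j})=\rho^{-1}(c_\infty)e^f$.
\end{thm}

We also treat graphs moving by the $k$-th mean curvature,
\begin{equation}\label{curv}
u_t=\sqrt{1+|Du|^2}\;\sigma_k(\kappa[u])\quad\text{in }Q_T,\qquad u=\phi\quad\text{on }\partial_pQ_T,
\end{equation}
where $\kappa[u]$ denotes the principal curvatures of the graph. Admissibility now means $\kappa[u]\in\Gamma_k$. For $k=2$ this is the scalar curvature flow, and $k=n$ is the Gauss curvature flow of \cite{ZZ}. The flow of closed convex hypersurfaces by $\sigma_k$ is studied in \cite{LWZZ}; our graphs need not be convex.

\begin{thm}\label{T4}
Let $2\le k\le n-1$ and let $\Omega$ be smooth, bounded and uniformly convex. Suppose that $\kappa[\phi(\cdot,0)]\in\Gamma_k$ on $\overline\Omega$, that $\phi_t>0$ on $\partial\Omega\times[0,\infty)$, and that $\phi$ satisfies the equation on $\partial\Omega\times\{0\}$. Then \eqref{curv} has a unique admissible solution for all $t\ge0$.
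\end{thm}

\begin{rem}
The powers $\rho(s)=s^p$ with $1/k<p<1$ belong neither to case $(i)$ nor to \eqref{rho}. We make no claim about them.
\end{rem}

The main difficulty is the global second derivative estimate. Our idea is to compare the Hessian with the speed. For $u_t=\sigma_k(D^2u)$, the operator is concave in exactly those directions that occur at a critical point of $\Delta u/u_t$ (Lemma \ref{gard}), so this quotient obeys the maximum principle. This argument leaves no room for error terms, and we must perturb it to handle general $\psi$ and curved backgrounds. The proof of Theorem \ref{T1} has three steps.

{\bf Step 1: Estimates on the boundary.} We adapt the elliptic barriers of \cite{CNS,CKNS,Tr,Gu} to the linearized parabolic operator.

{\bf Step 2: The global $C^2$ estimate.} We bound $\lambda_1/h$, where $\lambda_1$ is the largest eigenvalue and $h$ is a function of $\sigma_k$ that is strictly concave but has logarithmic slope greater than one. When $\lambda_k\ll\lambda_1$, the slope forces the third derivatives into directions of concavity. Otherwise the equation is uniformly elliptic with large coefficients, and the strict concavity of $h$ absorbs the bad term. The remaining terms follow Chou--Wang \cite{CW} and Hou--Ma--Wu \cite{HMW}. A function of the speed also enters the test function in \cite{PZ}.

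{\bf Step 3: The $\tilde C^{2,\alpha}$ estimate.} As in \cite{An,PZ}, we first show that $u_t$ is H\"older continuous, and then apply elliptic theory at each time.

Section \ref{s2} contains these estimates. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{s3}, and Theorem \ref{T4} in Section \ref{s4}.

\section{The a priori estimate}\label{s2}

We treat the real and complex problems together. Consider
\begin{equation}\label{eq}
-u_t+\rho\big(e^{-f}\sigma_k(A)\big)=\psi,\qquad A\in\Gamma_k,
\end{equation}
in one of two settings.
\begin{itemize}
\item[(D)] $\Omega$ is a smooth relatively compact domain in $\mathbb C^n$ or $\mathbb C^n/\sqrt{-1}\,\mathbb Z^n$, $A=(u_{i\bar j})$, $f=0$, $u=\phi$ on $\partial_pQ_T$, and $\sigma_k(A)\ge m$. Moreover, $\Omega=\{r<0\}$ for a smooth defining function $r$ with $(r_{i\bar j})\in\Gamma_k$ on $\overline\Omega$.
\item[(M)] $\Omega=M$ is a closed K\"ahler manifold, $A=(g_{i\bar j}+u_{i\bar j})$ and $\psi=0$.
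\end{itemize}
The domains of the introduction have such defining functions, real or complex respectively. Indeed, if $d$ is the distance to $\partial\Omega$ and $N$ is large, the Hessian of $-d+Nd^2$ lies in $\Gamma_k$ near $\partial\Omega$. Compose this function with a convex nondecreasing function so that it becomes constant away from $\partial\Omega$, and add a small multiple of $|x|^2$ cut off near $\partial\Omega$.

The real problem is a special case of (D). If $u$ solves \eqref{main}, then $u(z+\bar z,t)$ solves \eqref{eq} in the tube $\{z\in\mathbb C^n/\sqrt{-1}\,\mathbb Z^n:z+\bar z\in\Omega\}$, and its complex Hessian is $D^2u$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$, and let $(\lambda|i)$ be the vector with $\lambda_i$ removed. Put
$$G=\log\sigma_k,\qquad G^{i\bar j}=\frac{\partial G}{\partial A_{i\bar j}},\qquad G_i=\frac{\sigma_{k-1}(\lambda|i)}{\sigma_k(\lambda)},\qquad \cG=\sum_iG_i .$$
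We use the following standard facts \cite{Ga,CNS}. The cone $\Gamma_k$ is convex, $\sigma_k^{1/k}$ is concave on it, $0<G_1\le\dots\le G_n$, and $\sum G_i\lambda_i=k$. Moreover
\begin{equation}\label{Gar}
G^{i\bar j}B_{i\bar j}\ge k\big(\sigma_k(B)/\sigma_k(A)\big)^{1/k}\qquad\text{for }B\in\overline\Gamma_k .
\end{equation}
The restriction of $A$ to a hyperplane lies in $\Gamma_{k-1}$. Hence any $n-k+1$ eigenvalues have positive sum, and $\lambda_n\ge-n\lambda_k$. Also $|A|\le\tr A$.

\subsection{Two algebraic lemmas}
For a Hermitian matrix $\xi$ write $\|\xi\|^2=-G''(A)(\xi,\xi)$. We use the same notation for $\xi\in\mathbb R^n$, with $\lambda$ in place of $A$. For $\xi\in\mathbb C^n$ we set $\|\xi\|^2=\|\operatorname{Re}\xi\|^2+\|\operatorname{Im}\xi\|^2$.

\begin{lem}\label{gard}
If a linear functional $\ell$ is nonnegative on $\Gamma_k$, then
$$|\ell(\xi)|\le\ell(A)\,\|\xi\| .$$
In particular, $\sigma_k''(A)(\xi,\xi)\le0$ whenever $G'(A)\xi=\tr\xi/\tr A$.
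\end{lem}

\begin{proof}
By G\aa rding's theorem \cite{Ga}, $\sigma_k(A+\tau\xi)=\sigma_k(A)\prod_{j=1}^k(1+\tau\mu_j)$ with real $\mu_j$. Thus $\|\xi\|^2=\sum\mu_j^2$, and $\sigma_k(A+\tau\xi)\ne0$ for $|\tau|\,\|\xi\|<1$. For these $\tau$ we have $A+\tau\xi\in\Gamma_k$, so $\ell(A)+\tau\ell(\xi)\ge0$. This is the first claim. For the second, take $\ell=\tr$ and use $\sigma_k''(\xi,\xi)/\sigma_k=(G'\xi)^2-\|\xi\|^2$.
\end{proof}

The second claim also follows from the concavity of $(\sigma_k/\sigma_1)^{1/(k-1)}$, which was exploited for elliptic equations in \cite{GLL}. The next lemma is in the spirit of \cite{CW,Zh}.

\begin{lem}\label{dich}
Let $\lambda\in\Gamma_k$ with $\lambda_1\ge\dots\ge\lambda_n$.
\begin{itemize}
\item[(i)] For every $\ep>0$ there is $\delta(\ep)>0$ such that $\lambda_k\le\delta(\ep)\lambda_1$ implies
$$|\xi_1|^2\le(1+\ep)\lambda_1^2\|\xi\|^2\quad\text{for all }\xi\in\mathbb C^n,\qquad\text{and}\qquad 1\le(1+\ep)\lambda_1G_1 .$$
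\item[(ii)] If $\lambda_k\ge\delta\lambda_1$ with $\delta>0$, then $\sigma_{k-1}(\lambda|1)\ge c(n,\delta)\lambda_1^{k-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The functional $\ell_0(y)=y_k+\dots+y_n$ is nonnegative on $\overline\Gamma_k$; here the entries of $y$ are not ordered. Suppose that $\ell_0(y)=0$ for some $y\in\overline\Gamma_k\setminus\{0\}$. Since $(y_{k-1},\dots,y_n)\in\overline\Gamma_2$,
$$0\le\sigma_2(y_{k-1},\dots,y_n)=-\tfrac12\sum_{j\ge k}y_j^2 .$$
So $y_j=0$ for $j\ge k$. All elementary symmetric functions of $y_1,\dots,y_{k-1}$ are then nonnegative, and hence so are these entries. Thus $y_1+\ep'\sigma_1(y)>0$ for every $\ep'>0$.

By compactness of $\overline\Gamma_k\cap\mathbb S^{n-1}$, there is $N=N(\ep')>0$ such that both
$$\ell(y)=\ep'\sigma_1(y)+N\ell_0(y)\qquad\text{and}\qquad y_1+\ell(y)$$
are nonnegative on $\overline\Gamma_k$. Applying Lemma \ref{gard} to both, we find for real $\xi$ and $\lambda_k\le\delta\lambda_1$ that
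$$|\xi_1|\le(\lambda_1+2\ell(\lambda))\|\xi\|\le(1+2n\ep'+2nN\delta)\lambda_1\|\xi\| .$$
Choose $\ep'$ and then $\delta$ small. For complex $\xi$, add the squared inequalities for the real and imaginary parts. Finally take $\xi=e_1$. Since $\sigma_k$ is affine in $\lambda_1$, we have $\|e_1\|=G_1$, which gives the last inequality.

(ii) The case $k=n$ is clear. If the claim fails for some $k<n$, compactness gives $\lambda\in\overline\Gamma_k$ with $\lambda_1=1$, $\lambda_k\ge\delta$ and $\sigma_{k-1}(\lambda|1)=0$. Then $\sigma_k(\lambda|1)=\sigma_k(\lambda)\ge0$ and $\sigma_{k-2}(\lambda|1)\ge0$. By Newton's inequality one of these two numbers vanishes. So a derivative of order at least $n-1-k$ of the real-rooted polynomial $\prod_{j\ge2}(x+\lambda_j)$ has a multiple root at $0$. By Rolle's theorem the polynomial itself vanishes there to order at least $n-k+1$. This is impossible, since $\lambda_2,\dots,\lambda_k>0$.
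\end{proof}

\subsection{Step 1: estimates on the boundary}
Set
$$w=G(A)-f,\qquad R(w)=\rho(e^w),\qquad b=\frac{R''(w)}{R'(w)},\qquad \cL=G^{i\bar j}\nabla_i\nabla_{\bar j}-\frac1{R'(w)}\partial_t .$$
Then \eqref{eq} reads $u_t+\psi=R(w)$, and the convexity of $\rho$ says that $b\ge1$. Differentiation in $t$ gives
\begin{equation}\label{speed}
\cL u_t=\psi_t/R',\qquad \cL(u_t+\psi)=G^{i\bar j}\psi_{i\bar j}.
\end{equation}
Below, $C$ and $c$ are positive constants depending only on the data and $m$.

\begin{lem}\label{C1}
In both settings $|u_t|+|w|\le C$ and $\cG\ge c$. In setting {\rm(D)} we also have $\cL r\ge c\cG$ and $|u|+|Du|\le C$.
\end{lem}

\begin{proof}
By \eqref{speed}, $|u_t|\le\sup_{\partial_pQ_T}|u_t|+T\sup|\psi_t|$, which bounds $w$ from above. In (D) the lower bound for $w$ is assumed. In (M) it follows from the minimum principle for $u_t$. Now \eqref{Gar} with $B=I$ gives $\cG\ge c$, and with $B=(r_{i\bar j})-cI$ it gives $\cL r\ge c\cG$.

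For large $N$, the complex Hessian of $\phi+Nr$ lies in $\Gamma_k$ and its $\sigma_k$ exceeds $\sup\sigma_k(A)$, while $\phi-Nr$ is superharmonic. Comparison at each fixed time yields $|u-\phi|\le N|r|$. This bounds $u$, and it bounds $Du$ on $\partial_pQ_T$. For a constant real unit vector $e$ we have $\cL D_eu=D_e\psi/R'$. Hence $\cL(\pm D_eu+Nr)\ge0$ for large $N$, and $|Du|\le C$.
\end{proof}

\begin{prop}\label{bdry}
In setting {\rm(D)}, $|A|\le C$ on $\partial_pQ_T$.
\end{prop}

\begin{proof}
Let $U=u-\phi$ and fix $(x_0,t_0)\in\partial\Omega\times(0,T]$. Choose unitary coordinates $z_p=x_{2p-1}+\sqrt{-1}\,x_{2p}$ centered at $x_0$, in which $\Omega$ is locally $\{x_{2n}>\chi(x')\}$ with $\chi(0)=0$ and $D\chi(0)=0$. We write $D_a=\partial/\partial x_a$. Since $U=0$ on $\partial\Omega$, the derivatives $D_aD_{a'}U(0,t_0)$ with $a,a'<2n$ are bounded.

We use the following barrier argument in $Q'=(\Omega\cap B_{\delta_0})\times(0,T]$, with $\delta_0$ small and fixed:
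\begin{equation}\label{barrier}
\cL Y\ge-C\cG,\quad Y\le C|x|^2\text{ on }\partial_pQ',\quad Y(0,t_0)=0\quad\Longrightarrow\quad D_{2n}Y(0,t_0)\le C'.
\end{equation}
Indeed, $\cL(Y-C|x|^2+Nr)\ge0$ for large $N$, so $Y\le C|x|^2-Nr$ in $Q'$.

\emph{Mixed derivatives.} For $a<2n$ let $\mathcal T_a=D_a+(D_a\chi)D_{2n}$, so that $\mathcal T_aU=0$ on $\partial\Omega$. Write $|\partial v|_G^2=G^{i\bar j}v_i\overline{v_j}$ and
$$E=\sum_{a<2n}|\partial D_aU|_G^2 .$$
For $p<n$, the operator $\partial_{\bar p}$ is a combination of $D_{2p-1}$ and $D_{2p}$. Therefore
$$\sum_iG_i\lambda_i^2(1-c_i)=\sum_{p<n}|\partial u_{\bar p}|_G^2\le E+C\cG,$$
where $c_i$ is the squared modulus of the $n$-th component of the $i$-th unit eigenvector of $A$. As $\sum c_i=1$, we have $c_i\le1/2$ for all $i$ except at most one index $l$. Using $\sum G_i\lambda_i=k$, we obtain
$$\sum_iG_i|\lambda_i|\le k+2\sum_{i\ne l}G_i|\lambda_i|\le C\cG+C\sqrt{\cG E}.$$
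Since $D_{2n}=-\sqrt{-1}\,(2\partial_{\bar n}-D_{2n-1})$ and $|\cL D_eU|\le C\cG$ for constant $e$, the product rule gives
$$|\cL\mathcal T_aU|\le C\cG+C\sum_iG_i|\lambda_i|+C\sqrt{\cG E}\le E+C\cG .$$
On the other hand, $\cL\sum_{a<2n}(D_aU)^2\ge2E-C\cG$. For $a<2n$ we have $D_aU=O(|x|)$ on $\partial\Omega$, and $U=0$ at $t=0$. So \eqref{barrier} applies to
$$Y=\pm\mathcal T_aU+\sum_{a'<2n}(D_{a'}U)^2,$$
and $|D_aD_{2n}u(0,t_0)|\le C$.

\emph{The double normal derivative.} On $\partial\Omega$ write $dU=\beta\,dr$, with $|\beta|\le C$. On the complex tangent space $\cH$ of $\partial\Omega$,
$$A|_\cH=\phi_\cH+\beta r_\cH\in\Gamma_{k-1},$$
where $\phi_\cH$ and $r_\cH$ are the restricted complex Hessians. Since $r_\cH\in\Gamma_{k-1}$, there is a bounded continuous function $\gamma(x,t)$ such that $\phi_\cH+\tau r_\cH\in\Gamma_{k-1}$ exactly when $\tau>\gamma$. We claim that $\beta-\gamma\ge c$.

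Let $(x_0,t_0)$ now be a minimum point of $\beta-\gamma$ on $\partial\Omega\times[0,T]$. It suffices to bound $A$ at this one point. For then $\sigma_k(A)\ge m$ gives $A-c(r_{i\bar j})\in\Gamma_k$ there, and restriction to $\cH$ proves the claim. We may assume $t_0>0$.

Fix a smooth unitary frame of $\cH$ near $x_0$. Let $\mu$ be a linear functional of norm one which is nonnegative on $\Gamma_{k-1}$ and vanishes at $(\phi_\cH+\gamma r_\cH)(x_0,t_0)$. Then $\mu(r_\cH)\ge c$, and the function
$$\tilde\gamma=-\mu(\phi_\cH)/\mu(r_\cH)$$
is smooth with controlled derivatives. We have $\tilde\gamma\le\gamma$, with equality at $(x_0,t_0)$. Hence $\beta\ge\tilde\gamma+(\beta-\gamma)(x_0,t_0)$ on the boundary near $x_0$. Multiplying by $D_{2n}r<0$ gives
$$D_{2n}U\le\zeta(x',t)\quad\text{on }\partial\Omega,\qquad\text{with equality at }(0,t_0),$$
where $\zeta$ is smooth with controlled derivatives. Put $Y=D_{2n}U-\zeta(x',t)$. At $t=0$ this function is independent of $x_{2n}$, so it is nonpositive there as well. By \eqref{barrier}, $D_{2n}D_{2n}u(0,t_0)\le C$. Thus $|A|\le\tr A\le C$ at $(x_0,t_0)$, and the claim follows.

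Consequently $\sigma_{k-1}(A|_\cH)\ge c$ at every boundary point. By the tangential and mixed estimates, $\sigma_k(A)=u_{n\bar n}\,\sigma_{k-1}(A|_\cH)+O(1)$ in the coordinates adapted to that point. This bounds $u_{n\bar n}$.
\end{proof}

\subsection{Step 2: the global $C^2$ estimate}

\begin{prop}\label{global}
In either setting, let $q$ be a smooth function with
$$0\le q\le C_*,\qquad\cL q\ge c_*\cG-C_*\qquad(c_*>0),$$
and let $K=1+\sup_{Q_T}(|\nabla u|^2+|\nabla q|^2)$. Then
$$\sup_{Q_T}\lambda_1\le C\Big(K+\sup_{\partial_pQ_T}\lambda_1\Big).$$
The constant depends only on $n,k,\rho,c_*,C_*$, $\sup|w|$, the metric, and the spatial $C^2$ norms of $f$ and $\psi$.
\end{prop}

\begin{proof}
\emph{The test function.} Let $w_0=\inf w$ and $\ep_0=e^{-3\osc w}$, and define
$$S(w)=w-\tfrac13e^{-3(w-w_0)},\qquad s=S'(w)\in[1+\ep_0,2].$$
Since $s'=-3(s-1)$ and $b\ge1$,
\begin{equation}\label{s}
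bs-s'=s^2+(b-1)s+(s-1)(3-s)\ge s^2+(b-1)+\ep_0 .
\end{equation}
Put $C_0=1+8/\ep_0$ and
$$\varphi(\tau)=-\frac1{4C_0}\log(2K-\tau),\qquad \eta(q)=Bq+\frac{q^2}2,$$
with $B\ge1$ to be chosen. On $[0,K]$ we have $\varphi''=4C_0\varphi'^2$, $c/K\le\varphi'\le C/K$ and $\osc\varphi\le1$. Consider
$$Z=\log\lambda_1-S(w)+\varphi(|\nabla u|^2)+\eta(q).$$
It suffices to show that $\lambda_1\le CK$ at a maximum point of $Z$ outside $\partial_pQ_T$. We may assume that $\lambda_1$ is large there.

Choose normal coordinates at this point with $A$ diagonal. Replacing $\lambda_1$ by $A_{1\bar1}/g_{1\bar1}$ gives a smooth function, still denoted by $Z$, with a maximum at the same point. Let $\varphi_i$ and $\eta_i$ denote the derivatives of the composite functions, and set
$$\theta_i=\nabla_iA_{1\bar1}/\lambda_1,\qquad V_i=\varphi_i+\eta_i,\qquad\xi_p=\nabla_1A_{p\bar p}.$$
Then $\xi_1=\lambda_1\theta_1$, and $\nabla Z=0$ reads
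\begin{equation}\label{crit}
\theta_i=sw_i-V_i .
\end{equation}

\emph{The differential inequality.} We differentiate $G(A)=w+f$ and $u_t+\psi=R(w)$, and commute derivatives. This gives
\begin{align*}
\cL w&\le-b\sum_iG_i|w_i|^2+C\cG,\\
\cL|\nabla u|^2&\ge\tfrac12\sum_iG_i\lambda_i^2-CK\cG,\\
\cL(A_{1\bar1}/g_{1\bar1})&\ge\|\xi\|^2+\sum_{p\ne j}\frac{G_j-G_p}{\lambda_p-\lambda_j}|\nabla_1A_{p\bar j}|^2-b|w_1|^2-C\lambda_1\cG .
\end{align*}
The term $-b|w_1|^2$ is the price of non-concavity. The difference quotients stand for $\sigma_{k-2}(\lambda|pj)/\sigma_k\ge0$, and $\nabla_1A_{p\bar1}=\nabla_pA_{1\bar1}=\lambda_1\theta_p$ because the metric is K\"ahler.

Fix $B$ so large that $c_*B\,\cG$ absorbs the terms $C\cG$ arising in $\cL Z$. For any set $I\subset\{2,\dots,n\}$, the inequality $\cL Z\le0$ then yields
\begin{equation}\label{LZ}
\begin{aligned}
0\ge{}&\frac{\|\xi\|^2-b|w_1|^2}{\lambda_1}+\sum_{p\in I}\frac{\lambda_1(G_p-G_1)}{\lambda_1-\lambda_p}|\theta_p|^2+\frac cKG_1\lambda_1^2-C\\
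&+\sum_iG_i\Big[(bs-s')|w_i|^2-|\theta_i|^2+4C_0|\varphi_i|^2+|q_i|^2\Big].
\end{aligned}
\end{equation}
Choose $\ep>0$ with $\ep\sup b\le\ep_0/2$. Then choose $\delta\le\delta(\ep)$ so small that $12(n+1)\delta(1+\sup\eta')^2\le1$. We distinguish two cases.
\begin{itemize}
\item[] \emph{Case 1:} $\lambda_k\le\delta\lambda_1$. We take $I=\{p:G_p>G_1/\delta\}$.
\item[] \emph{Case 2:} $\lambda_k>\delta\lambda_1$. We take $I=\emptyset$.
\end{itemize}
By Lemma \ref{dich} and the largeness of $\lambda_1$, in both cases
\begin{equation}\label{both}
\lambda_1G_1\ge\tfrac12,\qquad G_i\le CG_1\quad\text{for }i\notin I .
\end{equation}

\emph{The non-concave term.} We claim that in both cases
\begin{equation}\label{key}
\frac{\|\xi\|^2-b|w_1|^2}{\lambda_1}\ge-\Big(b-1+\frac{\ep_0}2\Big)G_1|w_1|^2-C_0G_1|V_1|^2 .
\end{equation}
In Case 2, Lemma \ref{dich}(ii) gives $\lambda_1G_1\ge c\lambda_1^k\ge2b/\ep_0$ for large $\lambda_1$, and \eqref{key} follows.

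In Case 1, \eqref{crit} and $s\ge1+\ep_0$ give
$$(1+\ep_0)|w_1|^2\le|\theta_1|^2+|V_1|^2/\ep_0 .$$
By Lemma \ref{dich}(i), $|\theta_1|^2\le(1+\ep_0)\|\xi\|^2$. Hence
$$\|\xi\|^2-b|w_1|^2\ge-(b-1)|w_1|^2-|V_1|^2/\ep_0 .$$
The same lemma gives $1/\lambda_1\le(1+\ep)G_1$, and \eqref{key} follows from the choice of $\ep$.

\emph{Indices outside $I$.} By \eqref{crit} and $s\le2$,
$$|\theta_i|^2\le(s^2+\ep_0/2)|w_i|^2+C_0|V_i|^2 .$$
Combine this with \eqref{s}, and for $i=1$ also with \eqref{key}. The $i$-th summand in the second line of \eqref{LZ}, together with the first term of \eqref{LZ} when $i=1$, is then at least
$$G_i\big(4C_0|\varphi_i|^2-2C_0|V_i|^2\big)\ge-4C_0G_i|\eta_i|^2\ge-CKG_1 .$$
The last step uses \eqref{both}.

\emph{Indices in $I$.} These occur only in Case 1, where $\lambda_p\ge-n\delta\lambda_1$. Thus
$$\frac{\lambda_1(G_p-G_1)}{\lambda_1-\lambda_p}\ge\frac{1-\delta}{1+n\delta}\,G_p\ge\big(1-(n+1)\delta\big)G_p .$$
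By \eqref{crit} and the choice of $\delta$,
$$(n+1)\delta|\theta_p|^2\le|w_p|^2+|\varphi_p|^2+|q_p|^2 .$$
So the terms with index $p\in I$ have a nonnegative sum.

Altogether, \eqref{LZ} becomes
$$0\ge\frac cKG_1\lambda_1^2-CKG_1-C .$$
Since $\lambda_1G_1\ge1/2$, we conclude that $\lambda_1\le CK$.
\end{proof}

\subsection{Step 3: the global $\tilde C^{2,\alpha}$ estimate}\label{step3}
We use the following elliptic theorem \cite{Ca,Sa}. Let $F(X,x)$ be concave and uniformly elliptic in the real symmetric matrix $X$, with
$$|F(X,x)-F(X,y)|\le C(1+|X|)|x-y|^{\alpha_0}.$$
Then bounded solutions of $F(D^2v,x)=0$ satisfy interior $C^{2,\alpha}$ estimates for some $\alpha>0$. These hold up to the boundary when the boundary and the Dirichlet data are $C^{2,\alpha_0}$. Its use for the complex Hessian is explained in \cite{TWWY}.

\begin{proof}[Proof of Theorem \ref{T1}, real and complex]
We are in setting (D). By Lemma \ref{C1} we may take $q=r-\min r$ in Proposition \ref{global}, and $K\le C$. With Proposition \ref{bdry} this gives $|A|\le C$. As $\sigma_k(A)\ge m$, the matrix $A$ stays in a compact subset of $\Gamma_k$, and $\cL$ is uniformly parabolic.

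The values of $u_t$ on $\partial_pQ_T$ are determined by the data and are Lipschitz. By \eqref{speed} and the global Krylov--Safonov estimate \cite[Chapter VII]{Lie}, $u_t$ is bounded in $\tilde C^{\alpha_0}(\overline Q_T)$ for some $\alpha_0>0$. So at each time $u$ solves
$$\sigma_k^{1/k}(A)=\big(\rho^{-1}(u_t+\psi)\big)^{1/k}$$
with a H\"older continuous right-hand side. Replace $\sigma_k^{1/k}$ by the infimum of its tangent planes at the points of the above compact set. This does not change the equation for $u$, and the new operator is concave and uniformly elliptic in the real Hessian. Hence $\|u(\cdot,t)\|_{C^{2,\alpha}(\overline\Omega)}\le C$ for all $t$.

Interpolating with $|u(\cdot,t)-u(\cdot,t')|\le C|t-t'|$ gives
$$|D^2u(\cdot,t)-D^2u(\cdot,t')|\le C|t-t'|^{\alpha/(2+\alpha)}.$$
After decreasing $\alpha$, the theorem follows.
\end{proof}

\begin{rem}\label{unif}
Linear Schauder theory now bounds all derivatives of $u$ on $\overline\Omega\times[\tau,T]$ for each $\tau>0$. If $\phi$ and $\psi$ are independent of $t$, none of these estimates depends on $T$.
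\end{rem}

\section{Existence and uniqueness}\label{s3}

Since $\Gamma_k$ is convex, the difference of two admissible solutions satisfies a linear parabolic equation, which gives uniqueness. Under $(\mathcal P2)$ the equation is uniformly parabolic at the initial function, and the first order compatibility condition holds. The inverse function theorem therefore gives a $\tilde C^{2,\alpha}$ solution for a short time, as in \cite[Theorem 3.1]{ZZ}. It is smooth for $t>0$ by Schauder theory. The same applies on closed manifolds and to \eqref{curv}.

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{T2}(a),(b), real and complex]
Suppose that $T^*<\infty$ and $\inf\sigma_k(A)>0$. By Theorem \ref{T1} and Remark \ref{unif}, $u$ extends smoothly to $t=T^*$ and is admissible there. Short time existence then continues the solution beyond $T^*$. This contradiction proves (a).

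Under $(\mathcal P3)$, \eqref{Gar} and \eqref{speed} give $\cL(u_t+\psi)\le0$. Hence, for $T<T^*$,
$$\rho(\sigma_k(A))\ge\min\Big\{\min_{\partial\Omega\times[0,T]}(\phi_t+\psi),\ \min_{\overline\Omega\times\{0\}}\rho(\sigma_k(A))\Big\}>0\qquad\text{in }Q_T .$$
By (a), $T^*=\infty$.

If the data are independent of $t$, this bound and all the estimates are uniform in time. Moreover $\cL u_t=0$, and $u_t=0$ on $\partial\Omega$. Since $\cL r\ge c$, we have $\cL[(1-r)e^{-\ep t}]\le0$ for small $\ep>0$. Therefore $|u_t|\le Ce^{-\ep t}$. Interpolation with the higher order bounds gives exponential convergence in $C^\infty(\overline\Omega)$, and the limit solves the elliptic problem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
We are in setting (M), and the bounds of Lemma \ref{C1} are independent of time. Let $\tilde u$ be $u$ minus its spatial mean. We use two results of Dinew and Ko\l odziej. First, the oscillation of an admissible function on $M$ is bounded in terms of $\sup\sigma_k(A)$ \cite{DK1}. Second, a bounded Lipschitz $k$-subharmonic function $v$ on $\mathbb C^n$ with $\sigma_k(v_{i\bar j})=0$ in the weak sense is constant \cite{DK2}.

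By the first result, $|\tilde u|\le C_1$. The function $q=C_1-\tilde u$ has bounded time derivative, so
$$\cL q\ge\sum_iG_i(1-\lambda_i)-C\ge\cG-C'.$$
Proposition \ref{global} now gives, with $C$ independent of $T$,
\begin{equation}\label{HMW}
\sup_{M\times[0,T]}|A|\le C\Big(1+\sup_{M\times[0,T]}|\nabla u|^2\Big).
\end{equation}

The gradient is bounded by the blow-up argument of \cite{DK2}. If it were not, there would be points $(x_j,t_j)$ with
$$N_j=|\nabla u|(x_j,t_j)=\max_{M\times[0,t_j]}|\nabla u|\to\infty .$$
In coordinates centered at $x_j$, put $v_j(z)=\tilde u(z/N_j,t_j)$. These functions and their gradients are uniformly bounded, and so are their Laplacians by \eqref{HMW}. A subsequence converges in $C^{1}_{\rm loc}(\mathbb C^n)$ to a bounded Lipschitz $k$-subharmonic function $v$ with $|\nabla v(0)|=1$. Since $\sigma_k(A)\le C$, the limit satisfies $\sigma_k(v_{i\bar j})=0$. This contradicts the second result.

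Thus $A$ stays in a fixed compact subset of $\Gamma_k$. The argument of Subsection \ref{step3} bounds all derivatives of $\tilde u$ uniformly in time, so the flow is global. As $\cL u_t=0$, the maximum of $u_t$ does not increase and its minimum does not decrease. By the Harnack inequality, $\osc_Mu_t$ decays by a fixed factor on each unit time interval. Hence $|u_t-c_\infty|\le Ce^{-\ep t}$ for some $c_\infty>0$, and the convergence follows by interpolation.
\end{proof}

\subsection{Necessity of condition $(\mathcal P3)$}
We prove Theorem \ref{T2}(c). The complex case is identical and completes the proof of Theorem \ref{T3}(a). Let
$$\Psi(x,t)=\int_0^t\psi(x,t')\,dt',\qquad h_\ep=\rho(\sigma_k(\ep D^2r)),\qquad\phi_\ep=\ep r-\Psi+th_\ep .$$
The data $\phi_\ep$ satisfy $(\mathcal P1)$ and $(\mathcal P2)$. Suppose that the corresponding solutions $u_\ep$ exist on a common interval $[0,\tau_0]$ for all $\ep>0$. Fix $\tau\le\tau_0$ and consider $v=u_\ep+\Psi$ on $\overline Q_\tau$.

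Since $v_t=\rho(\sigma_k(D^2u_\ep))>0$, we have $v\ge\ep r$. At an interior spatial maximum of $v$ we have $D^2u_\ep\le-D^2\Psi\le C\tau I$, and so $v_t\le\rho(C\tau^k)$ there. On $\partial_pQ_\tau$ we have $v\le t\sup h_\ep$. The maximum principle gives
$$\frac{\ep r}\tau\le\frac{u_\ep(\cdot,\tau)}\tau+\frac{\Psi(\cdot,\tau)}\tau\le\rho(C\tau^k)+\sup h_\ep .$$
Take $\ep=\tau^2$ and let $\tau\to0$. Then the admissible functions $u_\ep(\cdot,\tau)/\tau$ converge uniformly to $-\psi(\cdot,0)$. Since $\overline\Gamma_k$ is closed and convex, the Hessian of this limit lies in $\overline\Gamma_k$. So $(\mathcal P3)$ holds at $t=0$, which proves (c).\qed

\section{The $k$-th mean curvature flow}\label{s4}

In this section we prove Theorem \ref{T4}. It suffices to bound an admissible solution in $\tilde C^{2,\alpha}(\overline Q_T)$ and to keep $\kappa$ in a compact subset of $\Gamma_k$.

Let $W=\sqrt{1+|Du|^2}$. Denote by $\nu$ the upward unit normal of the graph, by $h=D^2u/W$ its second fundamental form, and by $\nabla$ its connection. We compute in an orthonormal principal frame $e_i$, and put
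$$H=\sigma_1(\kappa),\quad F=\sigma_k(\kappa),\quad F_i=\sigma_{k-1}(\kappa|i),\quad\cF=\sum F_i,\quad P=\sum F_i\kappa_i^2 .$$
Let $L=\sum F_i\nabla_i\nabla_i-\partial_t$, with the time derivative taken along normal trajectories. With $X$ the position vector, the standard evolution equations are
\begin{equation}\label{evol}
\begin{gathered}
LX=(k-1)F\nu,\qquad L\nu=-P\nu,\qquad LF=-PF,\\
LH=-\sum_l\sigma_k''(\nabla_lh,\nabla_lh)-PH+(k-1)F|h|^2 .
\end{gathered}
\end{equation}
They imply $LJ=-PJ$ whenever $J$ is the normal component of a Killing field. Since $1/W=\nu_{n+1}$, the operator
$$\hat L=L-2\sum_iF_i\,\nabla_i\log W\,\nabla_i$$
annihilates $u_t=FW$. It also annihilates $\mathcal Tu$ for every Killing field $\mathcal T$ of $\mathbb R^n$.

\medskip
\emph{(a) $C^0$ and $C^1$ estimates.} From $\hat Lu_t=0$ we get $c\le u_t\le C$. Let $r$ be a uniformly convex defining function of $\Omega$, and let $N$ be large. The graph of $\phi+Nr$ is convex and has $W\le CN$. At least $n-1$ of its principal curvatures are bounded below by $cN/W$. As $k\le n-1$, this graph satisfies
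$$W\sigma_k\ge W(cN/W)^k\ge c'N>\sup u_t .$$
The function $\phi-Nr$ is strictly concave. Comparison at each time gives $|u-\phi|\le N|r|$. Since $\hat LD_pu=0$, it follows that $|Du|\le C$. Thus
$$c\le F\le C,\qquad\cF\ge c,\qquad|\nabla_i\log W|\le C|\kappa_i| .$$

\emph{(b) $C^2$ estimates on the boundary.} We follow the elliptic method of Ivochkina \cite{Iv} and Lin--Trudinger \cite{LT}. Let $U=u-\phi$. Near a boundary point write $\Omega=\{x_n>\chi(x')\}$ with $\chi(0)=0$ and $D\chi(0)=0$. The tangential second derivatives at $0$ are bounded as before. Let $Y_0$ be one of the functions
$$\pm\Big(D_a+\sum_{p<n}D_aD_p\chi(0)\,(x_pD_n-x_nD_p)\Big)U\quad(a<n),\qquad\quad D_nU-\zeta(x',t),$$
where $\zeta$ is smooth with controlled derivatives. We claim that \eqref{barrier} has the following analogue:
\begin{equation}\label{barrier2}
Y_0\le C|x|^2\text{ on }\partial_pQ',\quad Y_0(0,t_0)=0\quad\Longrightarrow\quad D_nY_0(0,t_0)\le C' .
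\end{equation}

For a fixed smooth function $v(x,t)$ we have $|Lv|\le C\cF$ and $|\hat Lv|\le C(\cF+\sum F_i|\kappa_i|)$. The latter bound therefore also holds for $\hat LY_0$ and $\hat LD_pU$. Next, $\nabla_iD_pu=W\kappa_i\langle e_i,D_pX\rangle$, and the vectors $D_1X,\dots,D_{n-1}X$ have Gram matrix at least $I$. So, apart from one index $l$,
$$\sum_{p<n}(\nabla_iD_pu)^2\ge\tfrac12\kappa_i^2 .$$
Moreover $\sum F_i|\kappa_i|\le kF+2\sum_{i\ne l}F_i|\kappa_i|$. For $V=Y_0+\sum_{p<n}(D_pU)^2$ we obtain
\begin{equation}\label{LV}
LV\ge\frac14\sum_{i\ne l}F_i\kappa_i^2-C\cF-C\sum_iF_i|\kappa_i||\nabla_iV| .
\end{equation}

To handle the index $l$, write $s_j=\sigma_j(\kappa|l)$. Then $s_1>0$, $s_{k-1}=F_l$ and $s_k=F-F_l\kappa_l$. Newton's inequality gives $(k+1)s_{k+1}s_{k-1}\le k\frac{n-k-1}{n-k}s_k^2$, and hence
$$\sum_{i\ne l}F_i\kappa_i^2=s_1F-k\kappa_ls_k-(k+1)s_{k+1}\ge\frac k{F_l}\Big(\frac{s_k^2}{n-k}-Fs_k\Big).$$
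So either $F_l|\kappa_l|\le4nF$, or $F_l\kappa_l^2\le C\sum_{i\ne l}F_i\kappa_i^2$. In both cases \eqref{LV} and Cauchy's inequality yield
$$LV\ge-C\Big(\cF+|\nabla V|+\sum_iF_i|\nabla_iV|^2\Big).$$
For a large fixed $\Lambda$, the function $Y=e^{\Lambda V}-1$ therefore satisfies
$$LY\ge-C_1(\cF+|\nabla Y|).$$

We now build a barrier. By \eqref{evol} and the convexity of $r$, $Lr\ge c\cF-C$. Let $\tilde r=r+N'r^2$, and shrink $Q'$ so that $N'|r|\le1/4$ and $|\nabla r|\ge c$ there. Then $\tilde r\le0$, and $|\nabla\tilde r|$ is bounded independently of $N'$. Applying \eqref{Gar} to the matrix $\frac c4I+2N'\nabla r\otimes\nabla r$, we find for large $N'$ that
$$L\tilde r\ge\frac c2\cF+2N'\sum_iF_i(\nabla_ir)^2-C\ge\frac c4\cF+c'N'^{1/k}-C\ge\frac c4\cF+C_1|\nabla\tilde r| .$$
On the parabolic boundary of the smaller cylinder we have $Y\le C_2|x|^2$. For large $N$, the function $\overline Y=C_2|x|^2-N\tilde r$ satisfies $L\overline Y<-C_1(\cF+|\nabla\overline Y|)$. Hence $Y\le\overline Y$, with equality at $(0,t_0)$. This proves \eqref{barrier2}.

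The first choice of $Y_0$ is $O(|x|^2)$ on $\partial\Omega$ and vanishes at $t=0$, so the mixed derivatives are bounded. For the double normal derivative, write $dU=\beta\,dr$ on $\partial\Omega$. On $T\partial\Omega$,
$$Wh=D^2\phi+\beta D^2r .$$
This form lies in $\Gamma_{k-1}$ with respect to the induced metric on the boundary of the graph, and that metric depends only on $\phi$. We use an orthonormal frame for this metric and repeat the last part of the proof of Proposition \ref{bdry}, with \eqref{barrier2} for $Y_0=D_nU-\zeta$ in place of \eqref{barrier}. It gives $\sigma_{k-1}(h|_{T\partial\Omega})\ge c$, and then $|h|\le C$ on $\partial_pQ_T$.

\medskip
\emph{(c) Global $C^2$ estimates.} Suppose that $H/F$ attains its maximum outside $\partial_pQ_T$. At that point $\nabla_lH/H=\nabla_lF/F$ for each $l$. By Lemma \ref{gard}, $\sigma_k''(\nabla_lh,\nabla_lh)\le0$. Then \eqref{evol} gives
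$$0\ge L\Big(\frac HF\Big)=\frac1F\Big(LH-\frac HFLF\Big)\ge(k-1)|h|^2>0,$$
a contradiction. Thus $|h|\le H\le CF\le C'$ on $\overline Q_T$. Together with $F\ge c$, this keeps $\kappa$ in a compact subset of $\Gamma_k$.

\medskip
\emph{(d) $\tilde C^{2,\alpha}$ estimates.} The operator $\hat L$ is now uniformly parabolic with bounded coefficients, so $u_t$ is H\"older continuous on $\overline Q_T$. At each time, $u$ solves $\sigma_k^{1/k}(\kappa[u])=(u_t/W)^{1/k}$. The left side is concave in $D^2u$, and it depends on $x$ through the Lipschitz function $Du$. The argument of Subsection \ref{step3} bounds $u$ in $\tilde C^{2,\alpha}(\overline Q_T)$. Global existence follows as in Section \ref{s3}.\qed

\end{document}
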